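\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{comment}[equation]{Comment}

\newcommand{\cc}{\mathcal}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the points of Galois and atomic topoi}
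\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\sc introduction} \indent \vspace{1ex}

In Grothendieck's Galois theory \cite{G1} the fundamental group is the
automorphism group of a fibre functor. The choice of this functor does
no harm, since in the profinite situation fibre functors exist and any
two are isomorphic (see \cite{BI} for a recent account). The theory was
extended to infinite coverings in \cite{G2} IV 2.7.5 and in \cite{Mo},
where pointed \emph{Galois topoi} are identified with the classifying
topoi of prodiscrete localic groups. Joyal and Tierney \cite{JT} did the
same for pointed \emph{connected atomic topoi} and arbitrary localic
groups. In these theorems a point is part of the data. Bunge \cite{B}
and Kennison \cite{K} removed it from the prodiscrete theory by passing
to localic groupoids. Dubuc \cite{D1} compared the pointed and the
unpointed theories and organized both around the groupoid of points.
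Behind this comparison lies a basic question: \emph{must these topoi
have points, and what can their categories of points be?}

Some isolated facts are known. A connected atomic topos can have no
points \cite{Ma}. A Galois topos can have two non isomorphic points
(\cite{G2} IV 7.2.6 d), and a non trivial one can have a point without
non trivial automorphisms (see \cite{HS}, \cite{IKPR}). Whether every
Galois topos has a point is asked in \cite{D1}, section 3.4. An
affirmative answer was published in \cite{D2}. It would make every
Galois topos the classifying topos of a progroup, and the unpointed
theory would contain no new examples.

We show that this answer is wrong, and we determine where it begins to
fail. \emph{A Galois topos generated by at most $\aleph_1$ Galois objects
has a point, and there is one generated by $\aleph_2$ Galois objects which
has none} (section \ref{existence}).

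Our main results answer the whole question, for both classes of topoi.
\emph{The categories of points of Galois topoi are, up to equivalence,
all the small groupoids} (theorem \ref{galoisthm}). \emph{The categories
of points of connected atomic topoi are the same as those of arbitrary
topoi generated by decidable objects; they are the categories of models
and embeddings of all infinitary $\forall\exists$ theories} (theorem
\ref{atomicthm}). Thus the automorphism groups of the fibre functors of
one Galois topos can be any family of groups. There is a localic group
whose fibre functors form the category of fields, and another whose
fibre functors form the ordered set $0<1$. The \emph{localic} groupoid of
points of \cite{D1} is connected and determines the topos as soon as it
has an object. The theorems say that none of this connectedness need be
visible in the ordinary category of points.

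The tool is developed in section \ref{phantomsection}. A groupoid is made
connected by freely adjoining arrows with labels in a set $X$. We
construct an inverse system of non empty sets $X_j$ and surjections such
that, in the inverse limit, the adjoined arrows leave no trace. That they
produce no new arrows is easy. The difficulty is to show that they produce
no new objects, which is the vanishing of a non abelian $\lim^1$. For
atomic topoi we apply this inside a base topos, in order to conceal all
the structure of a model except its underlying sets.

Several ingredients are borrowed. Our systems of sets are variants of the
empty inverse limits of Higman and Stone \cite{HS} and Waterhouse
\cite{W}. The filter of supports of an element comes from the theory of
set functors \cite{T}. The pointless example combines Giraud's
classification of gerbes \cite{Gi} with Mitchell's theorem on derived
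limits \cite{Mi}, and the positive result is a non abelian form of
Goblot's induction \cite{Go}. A similar threshold between $\aleph_1$ and
$\aleph_2$ occurs for structures in forcing extensions \cite{KS},
\cite{KMS}.

The appendix treats another problem left open in \cite{D1}, section 1.4.
We show that the classifying topos of a cofiltered limit of localic
groupoids need not be the limit of the classifying topoi, even when the
transition morphisms have sections.

\tableofcontents

\section{Background and conventions} \label{background}

We work in ZFC. Topoi are Grothendieck topoi over the category $\cc S$ of
sets.

\subsection{Atomic topoi and their points} \indent \vspace{1ex}

We identify a point of a topos $\cc E$ with its inverse image functor
$p\colon\cc E\to\cc S$. The category $\Pt(\cc E)$ has these functors as
objects and the natural transformations as arrows.

A topos is \emph{connected atomic} if it is connected, locally connected
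and Boolean. A \emph{Galois object} is a non empty connected object $A$
which is a torsor under the constant group $\Aut(A)$. As in \cite{D1}, a
\emph{Galois topos} is a connected and locally connected topos in which
the Galois objects generate; no point is assumed. Galois topoi are
connected atomic.

The following is standard. For 1) see \cite{BD} and \cite{J} C3.5. Part
2) is Diaconescu's theorem over a base, \cite{J} B3.2 and C2.

\begin{proposition} \label{sites}
Let $\cc A$ be a connected atomic topos and $C$ a category in $\cc A$.
Assume that, internally, $C$ is inhabited, any two objects receive arrows
from a common object, and any two arrows with the same codomain can be
completed to a commutative square. Then the inhabited sieves form a
topology on $C$, and:

1) The topos of sheaves $\Sh_{\cc A}(C)$ is connected atomic. When
$\cc A=\cc S$, the sheaves associated to the representable presheaves are
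non empty and connected.

2) A point of $\Sh_{\cc A}(C)$ is a pair $(p,F)$, where $p$ is a point of
$\cc A$ and $F\colon pC\to\cc S$ is a flat functor which sends every arrow
to a surjection. An arrow $(p,F)\to(q,G)$ is an arrow $f\colon p\to q$
together with a natural transformation $F\to G\circ f_C$.
\qed\end{proposition}

\begin{lemma} \label{logic}
A point $p$ of a connected atomic topos preserves arbitrary unions and
intersections of subobjects, and the interpretation of first order
formulas. A first order statement holds in the topos if it holds at $p$.
\end{lemma}
\begin{proof}
The functor $p$ preserves finite limits, images, unions and complements.
In a Boolean topos the other operations are expressed by these. The last
assertion holds because $0$ and $1$ are the only subobjects of $1$.
\end{proof}

\subsection{Inverse systems of groupoids} \indent \vspace{1ex}

A \emph{system} $\cc K=(\cc K_i)_{i\in I}$ consists of groupoids indexed
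by a directed set, with functors $\pi\colon\cc K_j\to\cc K_i$ for
$i\le j$ which compose strictly. All transition maps, of groupoids or of
sets, will be denoted $\pi$. A \emph{cone} $c=(v_i,g_{ij})$ consists of
objects $v_i$ and arrows $g_{ij}\colon\pi v_j\to v_i$ of $\cc K_i$ such
that
$$g_{ik}=g_{ij}\,\pi(g_{jk})\qquad (i\le j\le k).$$
A morphism $c\to c'$ is a family $h_i\colon v_i\to v'_i$ with
$h_i\,g_{ij}=g'_{ij}\,\pi(h_j)$. Any family of arrows $h_i$ with domains
$v_i$ is a morphism from $c$ to a unique cone, which we say is obtained by
\emph{transport}.

The cones form a groupoid $\Lim\cc K$, the bilimit of the system. We use
its usual properties. Up to equivalence it is unchanged by passing to a
cofinal subset or to a levelwise equivalent system; over a product of
directed sets it can be computed one variable at a time; and the bilimit
of a constant system is its value. For a system of sets it is the
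ordinary limit.

\begin{definition}
A system is a \emph{Galois system} if every $\cc K_i$ is non empty and
connected, and every transition functor is full.
\end{definition}

Let $C(\cc K)$ be the category whose objects are the pairs $(i,v)$ with
$v\in\cc K_i$. There are arrows $(j,u)\to(i,v)$ only when $i\le j$, and
they are the arrows $\pi u\to v$ of $\cc K_i$. A cone $c$ defines a
functor $F_c\colon C(\cc K)\to\cc S$ by $F_c(i,v)=\cc K_i(v_i,v)$, where an
arrow $a\colon(j,u)\to(i,v)$ acts by $x\mapsto a\,\pi(x)\,g_{ij}^{-1}$.

\begin{proposition} \label{systemtopos}
Let $\cc K$ be a Galois system.

1) The category $C(\cc K)$ satisfies the hypotheses of \ref{sites}. Its
topos of sheaves $\cc B\cc K$ is a Galois topos, generated by one Galois
object for each $i$, whose group is the vertex group of $\cc K_i$.

2) The flat functors on $C(\cc K)$ which send every arrow to a surjection
are, up to isomorphism, the functors $F_c$.

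3) Let $f\colon\cc K\to\cc K'$ consist of a monotone map of the index sets
and of functors $\cc K_i\to\cc K'_{fi}$ commuting with the transitions.
The natural transformations $F_c\to F_{c'}\circ C(f)$ correspond to the
morphisms of cones
$$(v'_{fi},\,g'_{fi,fj})\longrightarrow(fv_i,\,fg_{ij})$$
in the system $(\cc K'_{fi})_{i\in I}$.

In particular, $\Pt(\cc B\cc K)\simeq\Lim\cc K$.
\end{proposition}
\begin{proof}
1) Given objects $(j,u)$ and $(k,w)$, any $(l,z)$ with $l\ge j,k$ maps to
both, by connectedness. Suppose also given arrows $a\colon(j,u)\to(i,v)$
and $b\colon(k,w)\to(i,v)$. Choose $a'\colon(l,z)\to(j,u)$. Since
$\cc K_k\to\cc K_i$ is full, there is $b'\colon(l,z)\to(k,w)$ with
$\pi(b')=b^{-1}a\,\pi(a')$. This completes the square.

Let $R$ be the presheaf represented by $(i,v)$, and $G$ the group of
automorphisms of $v$. Two parallel arrows into $(i,v)$ differ by a unique
element of $G$, so $G\times R\to R\times R$ is an isomorphism. The
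associated sheaf is then a connected $G$-torsor, that is, a Galois object
with group $G$. These sheaves generate, and up to isomorphism they depend
only on $i$.

2) Call a functor $F$ \emph{principal} if it has elements at each level
$i$, and any two such elements are related by a unique arrow of $\cc K_i$.
Each $F_c$ is principal. Conversely, choosing one element at each level of
a principal $F$ gives a cone $c$ with $F\cong F_c$.

The category of elements of a principal functor is equivalent to $I^{op}$,
so the functor is flat. It sends arrows to surjections because the
transitions are surjective on vertex groups. Now let $F$ be flat and send
arrows to surjections. Some value of $F$ is non empty, hence all are. Two
elements $x,y$ at level $i$ have the form $F(a)z$, $F(b)z$, so
$y=F(ba^{-1})x$. If an automorphism $g$ fixes $x$, flatness gives an arrow
$a$ with $ga=a$, so $g=1$. Thus $F$ is principal.

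3) By Yoneda's lemma, a transformation is given at level $i$ by
$x\mapsto f(x)h_i$ for a unique $h_i\colon v'_{fi}\to fv_i$. Naturality
between the levels $i\le j$ is the equation
$h_i\,g'_{fi,fj}=f(g_{ij})\,\pi(h_j)$.

The last assertion follows from \ref{sites}, since a groupoid is
isomorphic to its opposite.
\end{proof}

In the other direction we have:

\begin{proposition} \label{topossystem}
Let $\cc E$ be a Galois topos generated by a set $I$ of pairwise non
isomorphic Galois objects. Then $\Pt(\cc E)$ is the bilimit of a Galois
system of essentially small groupoids indexed by $I$.
\end{proposition}
\begin{proof}
Put $A\le B$ if there is an arrow $B\to A$. Then $I$ is cofinal in the
directed set of all Galois objects. By \cite{D1}, sections 3.2 and 5.2,
$\cc E$ is the inverse limit of the topoi $Split(A)$ of objects split by
$A$. Each of these is the topos of actions of a discrete group, so its
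points form a connected groupoid. The inverse images of the transition
morphisms are full inclusions. They correspond therefore to surjective
homomorphisms, and induce full functors on points.
\end{proof}

\section{Connecting a groupoid by phantom arrows} \label{phantomsection}

In this section $\cc G$ is an arbitrary small groupoid. The systems of
sets which we construct do not depend on it.

\subsection{Free extensions of a groupoid} \indent \vspace{1ex}

For a set $X$, let $\cc G[X]$ be the groupoid obtained from $\cc G$ by
freely adjoining an invertible arrow $(u,x,v)\colon u\to v$ for each
$x\in X$ and each pair of objects $u,v$. This is functorial in $\cc G$ and
in $X$. By the normal form for free products of groupoids \cite{Hi}, each
arrow is uniquely a composite
$$h=g_0\,e_1^{\pm1}\,g_1\cdots e_n^{\pm1}\,g_n,$$
with the $g_k$ in $\cc G$ and the $e_k$ among the new arrows, in which no
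new arrow is separated from its inverse by just an identity. The
\emph{label} of $h$ is the sequence in $X$ formed by the middle
coordinates of $e_1,\dots,e_n$. Two facts are immediate.

\vspace{1ex}

(L1) For $Y\subset X$, the groupoid $\cc G[Y]$ is the subgroupoid of
$\cc G[X]$ whose arrows have all their letters in $Y$. In particular
$\cc G[\emptyset]=\cc G$.

(L2) For $f\colon X\to X'$, the label of $f(h)$ is a subsequence of the
image of the label of $h$.

\vspace{1ex}

Fix two subsets $X_1,X_2\subset X$. The \emph{core} of $h$ is obtained
from its label by deleting the longest initial segment with letters in
$X_2$, and then the longest final segment with letters in $X_1$. It is
the bridge between two subtrees of the Bass--Serre tree.

\begin{lemma} \label{core}
1) The core of $h$ depends only on the double coset
$\cc G[X_2]\,h\,\cc G[X_1]$. If it is empty, then $h=ab$ with $a$ in
$\cc G[X_2]$ and $b$ in $\cc G[X_1]$.

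2) Let $f\colon X\to X'$ send $X_1$ into $X'_1$ and $X_2$ into $X'_2$. Then
the core of $f(h)$ is a subsequence of the image of the core of $h$.
\end{lemma}
\begin{proof}
Cutting the normal form gives $h=a\,h_0\,b$, with $a$ in $\cc G[X_2]$, $b$
in $\cc G[X_1]$, and the label of $h_0$ equal to the core of $h$. If the
core is empty, $h_0$ lies in $\cc G$ and can be absorbed in $a$.

If it is not empty, its first letter is not in $X_2$ and its last letter
is not in $X_1$. Then no cancellation occurs in $a'h_0b'$, for any $a'$ in
$\cc G[X_2]$ and $b'$ in $\cc G[X_1]$. So if one element of a double coset
has a non empty core, all its elements have that core. This proves 1).

By 1), $f(h)$ and $f(h_0)$ have the same core, and 2) follows from (L2).
\end{proof}

\subsection{Carriers of cones} \indent \vspace{1ex}

For $\alpha<\omega_1$, let $T_\alpha$ be the set of injections
$\alpha\to\N$ whose image has infinite complement. These sets are non
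empty and the restriction maps are surjective. Their inverse limit is
empty, because there is no injection $\omega_1\to\N$.

\begin{lemma} \label{nowords}
Let $X$ be a set, and for each $\alpha<\omega_1$ let $w_\alpha$ be a
finite sequence in $T_\alpha\times X$. If $w_\alpha$ is a subsequence of
$\pi(w_\beta)$ whenever $\alpha\le\beta$, then every $w_\alpha$ is empty.
\end{lemma}
\begin{proof}
The lengths form a monotone function $\omega_1\to\N$, so they are constant
from some index on. From there on $w_\alpha=\pi(w_\beta)$. If the length
were positive, the first letters would give an element of
$\lim T_\alpha$.
\end{proof}

For any set $X$ put
$$\Phi(X)=\Lim_{\alpha<\omega_1}\;\cc G[T_\alpha\times X].$$
This is a functor of $X$, and the constant cones define a functor
$\eta\colon\cc G\to\Phi(X)$, natural in $X$. We say that a subset
$Y\subset X$ \emph{carries} a cone $c\in\Phi(X)$ if $c$ is isomorphic to a
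cone of $\Phi(Y)$.

\begin{proposition} \label{carriers}
1) The functor $\eta$ is full and faithful. Its essential image consists
of the cones carried by $\emptyset$.

2) Every cone has a carrier of cardinality at most $\aleph_1$.

3) Supersets of carriers are carriers. If $Y$ carries $c$ and
$f\colon X\to X'$, then $f(Y)$ carries $f(c)$.

4) If $X_1$ and $X_2$ carry $c$, so does $X_1\cap X_2$.
\end{proposition}
\begin{proof}
1) A morphism between constant cones is a family with
$h_\alpha=\pi(h_\beta)$. By (L2) and \ref{nowords} the labels are empty, so
the family is a single arrow of $\cc G$. The second assertion holds
because $\Phi(\emptyset)$ is the bilimit of a constant system.

2) A cone has $\aleph_1$ arrows, each with finitely many letters.

3) is clear.

4) Let $h\colon c^1\to c^2$ be an isomorphism in $\Phi(X)$, where
$c^k=(v^k_\alpha,g^k_{\alpha\beta})$ is a cone of $\Phi(X_k)$ isomorphic to
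$c$. Let $w_\alpha$ be the core of $h_\alpha$ with respect to the subsets
$T_\alpha\times X_1$ and $T_\alpha\times X_2$. For $\alpha\le\beta$ we have
$$h_\alpha=g^2_{\alpha\beta}\;\pi(h_\beta)\;(g^1_{\alpha\beta})^{-1}.$$
By \ref{core}, $w_\alpha$ is also the core of $\pi(h_\beta)$, and so it is
a subsequence of $\pi(w_\beta)$. By \ref{nowords} all the cores are empty.
Hence $h_\alpha=a_\alpha b_\alpha$, with $a_\alpha$ in
$\cc G[T_\alpha\times X_2]$ and $b_\alpha$ in $\cc G[T_\alpha\times X_1]$.
Transport $c^1$ along the $b_\alpha$. The arrows of the resulting cone are
$$b_\alpha\,g^1_{\alpha\beta}\,\pi(b_\beta)^{-1}
 \;=\;a_\alpha^{-1}\,g^2_{\alpha\beta}\,\pi(a_\beta).$$
The left side has its letters in $T_\alpha\times X_1$ and the right side in
$T_\alpha\times X_2$. By (L1) this cone lies in $\Phi(X_1\cap X_2)$.
\end{proof}

\subsection{Elimination of the new objects} \indent \vspace{1ex}

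The groupoid $\Phi(X)$ may have objects which do not come from $\cc G$.
They are removed by a second inverse limit, taken in the variable $X$.

Fix a set $\Sigma$ of cardinality greater than $\aleph_3^{\,\aleph_1}$. The
letters $s,t$ will range over the subsets of $\Sigma$ of cardinality at
most $\aleph_2$, ordered by inclusion. Any $\aleph_2$ of them have an upper
bound. Let $U_s$ be the set of injections $s\to\omega_3$. Again these sets
are non empty and the restriction maps are surjective.

\begin{proposition} \label{elimination}
Let $c_s\in\Phi(U_s)$ be cones such that $\pi(c_t)\cong c_s$ whenever
$s\subset t$. Then every $c_s$ is carried by $\emptyset$.
\end{proposition}
\begin{proof}
Call $Y\subset U_s$ \emph{large} if its inverse image in $U_t$ carries
$c_t$ for all $t\supset s$. By \ref{carriers} 3), if this condition holds
for $t$, it holds for all the sets between $s$ and $t$. Supersets and
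inverse images of large sets are large. By \ref{carriers} 4), so is the
intersection of two large sets.

\vspace{1ex}

\emph{Step 1. Each $U_s$ has a large subset of cardinality at most
$\aleph_1$.} Suppose not. By recursion on $\xi<\omega_2$ we choose
$t_\xi\supset s$ and a carrier $Z_\xi$ of $c_{t_\xi}$ with
$|Z_\xi|\le\aleph_1$. Let $Y_\xi\subset U_s$ be the union of the images of
the $Z_\zeta$ with $\zeta<\xi$. It has cardinality at most $\aleph_1$, so it
is not large. Choose $t_\xi$ such that the inverse image of $Y_\xi$ does
not carry $c_{t_\xi}$, and then choose $Z_\xi$ by \ref{carriers} 2).

Let $t$ be the union of the $t_\xi$. Take a carrier of $c_t$ of cardinality
at most $\aleph_1$, and let $Y$ be its image in $U_s$. The inverse image of
$Y$ carries $c_t$, hence it carries each $c_{t_\xi}$. So
$\pi^{-1}(Y)\cap Z_\xi$ carries $c_{t_\xi}$, and therefore it is not
contained in $\pi^{-1}(Y_\xi)$. Thus $Y$ meets each of the $\aleph_2$
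disjoint sets $Y_{\xi+1}\setminus Y_\xi$, a contradiction.

\vspace{1ex}

\emph{Step 2. The empty set is large in some $U_s$.} For each
$\sigma\in\Sigma$ choose a large subset $Y_\sigma$ of
$U_{\{\sigma\}}=\omega_3$ with $|Y_\sigma|\le\aleph_1$. There are only
$\aleph_3^{\,\aleph_1}$ possible values. So there are a set $s$ of
cardinality $\aleph_2$ and a set $Y$ with $Y_\sigma=Y$ for all $\sigma\in s$.
Let $Z\subset U_s$ be large, with $|Z|\le\aleph_1$. Each $z\in Z$ is
injective, so it sends at most $\aleph_1$ elements of $s$ into $Y$. Hence
there is $\sigma\in s$ with $z(\sigma)\notin Y$ for all $z\in Z$. Then $Z$
and the inverse image of $Y_\sigma$ are disjoint large subsets of $U_s$.

\vspace{1ex}

Thus $\emptyset$ carries $c_t$ for all $t\supset s$, and so for all $t$ by
\ref{carriers} 3).
\end{proof}

From now on $J$ denotes the directed set of pairs $j=(\alpha,s)$, and
$X_j=T_\alpha\times U_s$. These are non empty sets, with surjective
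transition maps.

\begin{theorem} \label{phantom}
For every small groupoid $\cc G$, the constant cones define an equivalence
$$\cc G\longrightarrow\Lim_{j\in J}\;\cc G[X_j].$$
\end{theorem}
\begin{proof}
The right side is equivalent to $\Lim_s\Phi(U_s)$. Let $\Phi_0(U_s)$ be the
full subgroupoid of the cones carried by $\emptyset$. By \ref{elimination},
$\Lim_s\Phi(U_s)=\Lim_s\Phi_0(U_s)$. By \ref{carriers} 1), $\eta$ is a
levelwise equivalence from the constant system $\cc G$ to the system
$\Phi_0(U_s)$.
\end{proof}

We regard sets as discrete groupoids.

\begin{corollary} \label{prosets}
Let $(V_d)$ be an inverse system of sets indexed by a directed set. Then
the functor
$$\lim\nolimits_d V_d\longrightarrow\Lim_{(d,j)}\;V_d[X_j]$$
is an equivalence. If the $V_d$ are non empty and their transition maps
are surjective, the system on the right is a Galois system.
\end{corollary}
\begin{proof}
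The equivalence in \ref{phantom} is natural in $\cc G$, which gives the
first assertion. For the second, connectedness is clear. Let $V'\to V$ and
$X'\to X$ be surjections of non empty sets. Every generating arrow of
$V[X]$ lifts to $V'[X']$. Two objects $u,u'$ with the same image are joined
by the arrow $(u,x,u')(u,x,u)^{-1}$, whose image is an identity. So every
arrow lifts with prescribed ends.
\end{proof}

\section{The existence and realization theorems} \label{theorems}

\subsection{Existence of points in Galois topoi} \indent \vspace{1ex}
\label{existence}

The \emph{weight} of a Galois topos is the least cardinality of a
generating set of Galois objects. The first assertion below is classical.

\begin{theorem} \label{positive}
A Galois topos of countable weight has a point, unique up to isomorphism.
A Galois topos of weight $\aleph_1$ has a point.
\end{theorem}
\begin{proof}
By \ref{topossystem} we may consider a Galois system indexed by a set $I$
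of the given cardinality. If $I$ has a greatest element there is nothing to
prove. If $I$ is countable and has none, we may take $I=\N$. A cone is then
an arbitrary choice of objects $v_n$ and arrows $g_{n,n+1}$, which exist by
connectedness. To construct an isomorphism between two cones, choose any
$h_0$, and let $h_{n+1}$ be a lifting of
$(g'_{n,n+1})^{-1}h_n\,g_{n,n+1}$.

If $|I|=\aleph_1$, write $I$ as the union of a continuous increasing chain
of countable directed subsets $I_\xi$, $\xi<\omega_1$. We construct cones
$c_\xi$ on $I_\xi$, each one extending the previous ones. At limit stages
take the union. At a successor stage take any cone on $I_{\xi+1}$. Its
restriction to $I_\xi$ is isomorphic to $c_\xi$ by the countable case.
Extend the isomorphism by identities, and let $c_{\xi+1}$ be obtained by
transport. The union of the $c_\xi$ is a cone on $I$.
\end{proof}

For the counterexample we work in the abelian category of inverse systems
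of abelian groups over a directed set $I$. Write $\Z$ for the constant
system. It has the standard projective resolution $P_\bullet\to\Z$, with
$$\Hom(P_n,M)=\prod_{i_0\le\dots\le i_n}M_{i_0},$$
and $\Ext^n(\Z,M)=\lim^nM$. We use the following result.

\begin{theorem}[Mitchell \cite{Mi}] \label{mitchell}
If $I$ has cofinality $\aleph_n$, with $n$ finite, the projective dimension
of $\Z$ is $n+1$. If $I$ has cofinality at least $\aleph_\omega$, it is
infinite.
\qed\end{theorem}

\begin{theorem} \label{pointless}
To each infinite set $S$ there is associated a Galois topos $\cc E_S$,
generated by at most $|S|$ Galois objects with abelian groups, which has a
point if and only if $|S|\le\aleph_1$. In particular there is a Galois topos
of weight $\aleph_2$ without points.
\end{theorem}
\begin{proof}
Let $I$ be the set of finite subsets of $S$. Its cofinality is $|S|$. Let
$B$ be the kernel of $P_2\to P_1$, and $\theta\in\Ext^3(\Z,B)$ the class of
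$$0\to B\to P_2\to P_1\to P_0\to\Z\to0 .$$
If $\theta=0$, then $B$ is a direct summand of $P_2$, and $\Z$ has
projective dimension at most $2$. So by \ref{mitchell}, $\theta\ne0$ when
$|S|\ge\aleph_2$.

Put $E_i=\prod_{k\le i}B_k$, with the projections as transition maps. Then
$B$ embeds in $E$. Since $\Hom(M,E)=\prod_k\Hom(M_k,B_k)$, and $P_\bullet$
is a free resolution of $\Z$ at each index, we have $\Ext^n(\Z,E)=0$ for
$n>0$. The system $A=E/B$ has surjective transition maps, and
$\Ext^2(\Z,A)\cong\Ext^3(\Z,B)$. Represent the class corresponding to
$\theta$ by an exact sequence
$$0\to A\to M\xrightarrow{\;\partial\;}N\xrightarrow{\;\varepsilon\;}\Z\to0 .$$
Let $\cc K_i$ be the groupoid whose objects are the $n\in N_i$ with
$\varepsilon n=1$, an arrow $n\to n'$ being an $m\in M_i$ with
$\partial m=n'-n$. It is non empty and connected, with vertex group $A_i$.
Since the transitions of $A$ are surjective, $\cc K$ is a Galois system.
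Put $\cc E_S=\cc B\cc K$.

If $|S|\le\aleph_1$ there is a point by \ref{positive}. Conversely, by
\ref{systemtopos} a point gives a cone, that is, elements $n_i\in N_i$ and
$m_{ij}\in M_i$ with
$$\varepsilon n_i=1,\qquad\partial m_{ij}=n_i-\pi n_j,\qquad
 \pi m_{jk}-m_{ik}+m_{ij}=0 .$$
By the first two equations, the left side of the third is, up to sign, a
cocycle representing the class of the extension. So $\theta=0$ and
$|S|\le\aleph_1$.
\end{proof}

\begin{example}
The topos $\cc E_{\R}$ has a point if and only if the continuum hypothesis
holds.
\end{example}

\begin{comment}
Theorem \ref{pointless} contradicts the conclusion of \cite{D2}, so we
indicate the step which fails there. A pointed site $(\cc D_A,p_A^*)$ is
attached to each Galois object $A$, a functor $u^*$ to each arrow $u$, and
an isomorphism $\theta_{vu}\colon u^*\to v^*$ to each parallel pair. The
points commute with the functors $u^*$. In order to induce a point of the
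bilimit they must also be compatible with the $2$-cells, which here means
that $p_A^*\theta_{vu}$ is the identity. But $p_A^*\theta_{vu}$ is the
permutation of the fibre called $\eta$ in the proof of \cite{D2},
proposition 3.4 c). When $u$ is the identity of $A$ and $v$ is another
automorphism, it acts non trivially on the fibre of $A$ itself.
\end{comment}

\subsection{The points of a Galois topos} \indent \vspace{1ex}

\begin{theorem}[\textbf{realization theorem}] \label{galoisthm}
A category is equivalent to the category of points of a Galois topos if and
only if it is an essentially small groupoid.
\end{theorem}
\begin{proof}
The condition is necessary by \ref{topossystem}. The empty groupoid occurs
by \ref{pointless}. Let $\cc G$ be a non empty small groupoid. The groupoids
$\cc G[X_j]$ are connected, and the transition functors are bijective on
objects and surjective on arrows. So they form a Galois system $\cc K$, and
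$\Pt(\cc B\cc K)\simeq\Lim\cc K\simeq\cc G$ by \ref{systemtopos} and
\ref{phantom}.
\end{proof}

\subsection{The points of a connected atomic topos} \indent \vspace{1ex}

Let $L$ be a set of relation symbols $R$ of finite arities $n_R\ge0$. We
allow empty $L$-structures.

\begin{definition} \label{inductive}
An \emph{inductive theory} is a set $\mathbb T$ of sentences
$$\lambda:\qquad\forall\bar x\;\bigvee_{k\in K_\lambda}\exists\bar y_k\;
 \varphi_{\lambda k}(\bar x,\bar y_k),$$
where $K_\lambda$ is any set, the tuples of variables are finite, and the
$\varphi_{\lambda k}$ are finite quantifier free formulas of $L$ with
equality. We denote $\Mod(\mathbb T)$ the category of models and
embeddings.
\end{definition}

Function symbols can be replaced by their graphs, and a quantifier free
hypothesis $\psi(\bar x)$ can be included as a disjunct $\neg\psi$. Recall
that an object of a topos is \emph{decidable} if its diagonal has a
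complement.

\begin{theorem}[\textbf{realization theorem}] \label{atomicthm}
For a category $\cc M$ the following are equivalent:

\indent 1. $\cc M\simeq\Pt(\cc E)$ for a connected atomic topos $\cc E$.

\indent 2. $\cc M\simeq\Pt(\cc E)$ for a topos $\cc E$ generated by decidable
objects.

\indent 3. $\cc M\simeq\Mod(\mathbb T)$ for an inductive theory $\mathbb T$.
\end{theorem}
\begin{proof}
$1\Rightarrow2$. In a Boolean topos all objects are decidable.

$2\Rightarrow3$. Take a site which is a full subcategory of decidable
objects. Regard a flat continuous functor $F$ as a structure on the disjoint
union of the sets $F(c)$, with a predicate for each object and a graph for
each arrow. The conditions that the predicates form a partition, and that
$F$ is a functor, is flat and is continuous, have the form \ref{inductive}.
An arrow between points preserves the complement of the diagonal of each
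$c$. Its components are therefore injective, and the arrows are exactly the
embeddings.

$3\Rightarrow1$. By \ref{pointless} we may assume that $\mathbb T$ has a
model. We may also assume that all models are infinite. To arrange this,
replace each model $M$ by $M\sqcup\N$, with a new predicate for $M$ and one
for each singleton of $\N$. These structures are axiomatized by an inductive
theory, in which the old axioms are relativized to $M$, and the category of
models does not change. The construction now takes four steps.

\vspace{1ex}

\emph{Step 1. The base topos.} Let $n_\lambda$ be the length of $\bar x$ in
the axiom $\lambda$. A \emph{scaffold} is a set $Q$ together with sets and
maps $W_\lambda\to Q^{n_\lambda}$, $\lambda\in\mathbb T$. Morphisms are
compatible families of injections. A scaffold is \emph{finite} if $Q$ and
$\coprod_\lambda W_\lambda$ are finite.

The category of finite scaffolds has an initial object and the amalgamation
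property, so its opposite satisfies the hypotheses of \ref{sites}. Let
$\cc A$ be the resulting connected atomic topos. The flat functors on this
site are the ind-objects of finite scaffolds, that is, all scaffolds. Such a
functor sends every arrow to a surjection when embeddings of finite
scaffolds can always be extended to larger finite scaffolds. Thus the points
of $\cc A$ are the scaffolds in which $Q$ and all the fibres of the maps
$W_\lambda\to Q^{n_\lambda}$ are infinite.

From now on $Q$ and $W_\lambda$ denote the objects of the generic scaffold in
$\cc A$, so that a point $p$ is the scaffold $(pQ,pW_\lambda)$.

\vspace{1ex}

\emph{Step 2. Models as marked points.} Let $m_k$ be the length of
$\bar y_k$, and put
$$Y_\lambda=\coprod_{k\in K_\lambda}Q^{n_\lambda}\times Q^{m_k}\times\N .$$
Given an $L$-structure on $pQ$, call an element $(k,\bar x,\bar y,n)$ of
$pY_\lambda$ \emph{true} if $\varphi_{\lambda k}(\bar x,\bar y)$ holds. A
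\emph{marking} of $p$ is an $L$-structure on $pQ$ together with, for each
$\lambda$, a bijection over $(pQ)^{n_\lambda}$ from $pW_\lambda$ onto the set
of true elements. A morphism of marked points is a morphism of scaffolds
which is an embedding of $L$-structures and commutes with the bijections.

The structure of a marked point is a model of $\mathbb T$, because the fibres
of $pW_\lambda$ are non empty. Every model arises in this way: it is infinite,
and the true elements over each $\bar x$ form an infinite set thanks to the
factor $\N$. An embedding of models extends uniquely to a morphism of marked
points. So the category of marked points is equivalent to $\Mod(\mathbb T)$.

We describe a marking by a single function. In $\cc A$ put
$$D=\coprod_{R\in L}Q^{n_R}\;\sqcup\;\coprod_\lambda(W_\lambda\sqcup Y_\lambda),
 \qquad Z=\{0,1\}\sqcup D .$$
A marking of $p$ is the same as a function $m\colon pD\to pZ$ such that:

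i) $m$ has values in $\{0,1\}$ on each $(pQ)^{n_R}$, and so defines an
$L$-structure.

ii) For $w\in pW_\lambda$, $m(w)$ is a true element of $pY_\lambda$ over the
same tuple as $w$, and $m(m(w))=w$.

iii) For a true $y\in pY_\lambda$, $m(y)\in pW_\lambda$ and $m(m(y))=y$. For
any other $y\in pY_\lambda$, $m(y)=0$.

\noindent An arrow $f\colon p\to q$ is a morphism $(p,m)\to(q,m')$ exactly when
$m'f_D=f_Zm$.

\vspace{1ex}

\emph{Step 3. Markings as an inverse limit.} Write $\Fin(D)$ for the object of
Kuratowski finite subsets of $D$. This construction is preserved by inverse
image functors. Let $P\subset\Fin(D\times Z)$ be the object of finite partial
functions from $D$ to $Z$. Let $V$ be the least subobject of $P$ such that, for
every point $p$, the set $pV$ contains all the finite restrictions of all the
markings of $p$. It exists because points preserve intersections
(\ref{logic}). For a finite $d\subset pD$, let $V^p_d$ be the set of elements
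of $pV$ with domain $d$.

Consider the following first order property of an element $v$ of $V$: all
restrictions of $v$ are in $V$, and $v$ extends to an element of $V$ on every
finite set containing its domain. It defines a subobject of $V$. By
\ref{logic}, the value of this subobject at any point contains the finite
restrictions of the markings. By minimality it is $V$. Since some point has a
marking, $V$ contains the empty function. Hence, for \emph{every} point $p$,
the sets $V_d^p$ are non empty and form an inverse system with surjective
restriction maps.

The truth of an element of $pY_\lambda$ depends on finitely many values of
$m$. So if a function $m$ violates i), ii) or iii), a finite restriction of $m$
exhibits the violation. The partial functions which exhibit a violation form a
subobject of $P$, which is a union of first order definable subobjects. By
minimality $V$ lies in its complement. Therefore
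$$\lim\nolimits_dV_d^p=\{\text{markings of }p\}.$$

\vspace{1ex}

\emph{Step 4. The topos.} In $\cc A$, form the system of groupoids
$\cc K_{(d,j)}=V_d[X_j]$, indexed by the internal directed set
$\Fin(D)\times J$. Here $V_d$ is the fibre of the domain map $V\to\Fin(D)$, and
$J$ and the $X_j$ are constant objects. Form also the internal category
$C=C(\cc K)$. Free groupoids are constructed with finite limits and colimits.
So for each point $p$ we have $pC=C(\cc K^p)$, where $\cc K^p$ is the system
$V^p_d[X_j]$. This is a Galois system by step 3 and \ref{prosets}. By
\ref{systemtopos} 1) and \ref{logic}, $C$ satisfies the hypotheses of
\ref{sites}. Thus $\cc E=\Sh_{\cc A}(C)$ is a connected atomic topos.

By \ref{sites} 2) and \ref{systemtopos} 2), every point of $\cc E$ is isomorphic
to a pair $(p,F_c)$, with $c$ a cone of $\cc K^p$. By \ref{prosets} and step 3,
$c$ is isomorphic to the cone $c_m$ of a marking $m$ of $p$. The objects of
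$c_m$ are the restrictions $m|_d$, and its arrows are identities.

Let $(p,m)$ and $(q,m')$ be marked points, and $f\colon p\to q$ an arrow. By
\ref{systemtopos} 3), the arrows $(p,F_{c_m})\to(q,F_{c_{m'}})$ over $f$ are the
morphisms between two cones of the system $V^q_{fd}[X_j]$, where $d$ ranges over
the finite subsets of $pD$. These two cones come from the elements
$$(m'|_{fd})_d\qquad\text{and}\qquad\big(f_V(m|_d)\big)_d$$
of $\lim_dV^q_{fd}$. By \ref{prosets}, there is exactly one morphism if the two
elements are equal, and none otherwise. They are equal when $m'f_D=f_Zm$. So
$\Pt(\cc E)$ is equivalent to the category of marked points, and hence to
$\Mod(\mathbb T)$.
\end{proof}

\section{Summary and consequences for Galois theory} \label{final}

\subsection{The prodiscrete case} \indent \vspace{1ex}

The classifying topos of a localic group always has a point. So the topoi
$\cc E_S$ with $|S|\ge\aleph_2$ classify no localic group, and the unpointed
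theory of \cite{B}, \cite{K} and \cite{D1} has strictly more examples than the
pointed one. By \ref{positive}, the two theories concern the same topoi up to
weight $\aleph_1$.

When points exist, the fundamental group depends on the point as much as it
possibly could.

\begin{corollary}
For every non empty family of groups $(G_v)$, indexed by a set, there are
prodiscrete localic groups $H_v$ such that the group of points of $H_v$ is
$G_v$, and all the classifying topoi $\cc BH_v$ are equivalent.
\end{corollary}
\begin{proof}
Apply \ref{galoisthm} to the disjoint union of the $G_v$, and let $H_v$ be the
localic group of automorphisms of the point corresponding to $v$. It is
prodiscrete and its classifying topos is the given topos (\cite{Mo};
\cite{D1}, section 3.3). Its points are the ordinary automorphisms.
\end{proof}

Unlike the bound in \ref{pointless}, the weight of the topoi constructed in
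\ref{galoisthm} is not claimed to be optimal. It is at most $|J|$, a cardinal
which does not depend on the groupoid.

\subsection{The localic case} \indent \vspace{1ex}

The connected atomic topoi which have a point are the classifying topoi of
localic groups (\cite{JT} VIII 3, Theorem 1). So \ref{atomicthm} gives:

\begin{corollary}
A category is equivalent to $\Pt(\cc BG)$ for some localic group $G$ if and only
if it is non empty and equivalent to the category of models of an inductive
theory.
\qed\end{corollary}

\begin{example}
The following are categories of points of topoi $\cc BG$:

a) The category of fields, and that of groups and injective homomorphisms.

b) The ordered set $0<1$, from the axiom $\forall x\forall y\,(x=y)$.

c) The models of any consistent first order theory, complete or not, with the
elementary embeddings. The same holds for a satisfiable theory in
$L_{\infty\omega}$ and the embeddings which are elementary for a set-sized
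fragment containing it. In both cases, add a relation symbol for each formula;
the axioms which define these symbols are inductive.
\end{example}

Condition 3 of \ref{atomicthm} cannot be weakened to ``accessible category with
directed colimits in which all arrows are monomorphisms''. Henry \cite{He} has
shown that the uncountable sets and injections are not the points of any topos.

\section{Appendix. Classifying topoi of inverse limits of localic groupoids}

\subsection{A counterexample} \indent \vspace{1ex}

The functor $\cc B$ preserves cofiltered limits of localic groups with surjective
transition morphisms (\cite{D1}, section 1.4). It also preserves those of discrete
groupoids, computed in localic groupoids, when the transitions are composably onto
(\cite{K} 4.18). Dubuc suggests that the latter theorem extends to localic
groupoids with discrete sets of objects, and leaves the case of arbitrary localic
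groupoids as an open problem. Both extensions fail. In the following tower the
transitions have sections, so they are onto on composable strings of every length.

\begin{proposition}
There is a tower of localic groupoids $G^n$, each with a finite discrete set of
objects, whose transition morphisms have sections, such that
$\cc B(\lim G^n)\to\Lim\cc BG^n$ is not an equivalence.
\end{proposition}
\begin{proof}
Let $G^n$ be the disjoint union of the discrete groups $m\Z$, at objects
$m=1,\dots,n$, and of the group $\R$ with its usual topology, at an object
$\infty$. The morphism $G^{n+1}\to G^n$ is the inclusion $(n+1)\Z\subset\R$ on the
new component and the identity on the others.

The locale of arrows of $G^n$ is closed in $G^n_0\times\R$. Hence the limit $G$ has
as objects the convergent sequence $G_0=\{1,2,\dots,\infty\}$, and as arrows the
closed subspace
$$G_1=\{(m,r):m<\infty,\ r\in m\Z\}\;\cup\;(\{\infty\}\times\R)\;\subset\;G_0\times\R .$$
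These spaces are locally compact, so we may argue with their points.

Call a $G$-sheaf \emph{tame} if, for every section $\sigma$ defined near $\infty$,
the group $m\Z$ fixes $\sigma(m)$ for all large $m$. The connected group $\R$ acts
trivially on any discrete set, so inverse images of $G^n$-sheaves are tame. Sums
and quotients of tame sheaves are tame. The topos $\Lim\cc BG^n$ is generated by
the inverse images of $G^n$-sheaves (\cite{G2} VI 8.2). If the comparison were an
equivalence, every $G$-sheaf would thus be tame.

Let $F$ have stalk $m\Z$ at $m$, and a single element at $\infty$, the germ of the
zero section. Let $m\Z$ act by translation. The continuity of the action has to be
checked only at the arrows $(\infty,r)$. Such an arrow has the neighbourhood given
by $m>|r|+1$ and $|r'-r|<1$. There, the only arrows $(m,r')$ with $m$ finite are
identities. So the action is continuous, and $F$ is a $G$-sheaf which is not tame.
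\end{proof}

\end{document}
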